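\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\fP}{{\mathfrak{P}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bT}{{\mathbb{T}}}
\newcommand{\hC}{{\widehat{\mathbb{C}}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ER}{{\exists\mathbb{R}}}

\title[Faces of separable states]{Faces of separable states and the exact complexity of separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that deciding whether a rational density matrix on $\bC^n\otimes\bC^n$ is separable is complete for the existential theory of the reals. We also show that the cone of separable states has a non-exposed face exactly when the total dimension exceeds $6$, which disproves a conjecture of Hansen, Hauge, Myrheim and Sollid. On $\bC^n\otimes\bC^n$ the number of successive exposures needed to reach a face can be of the largest possible order $n^4$.
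\end{abstract}
\maketitle

\section{Introduction}
All spaces below are finite dimensional. A convex subcone $F$ of a convex cone $C$ is a {\em face} if $x,y\in C$ and $x+y\in F$ imply $x,y\in F$. It is {\em exposed} if it is the zero set in $C$ of a linear functional which is nonnegative on $C$. A face of a face is again a face. The {\em depth} of $F$ in $C$ is the least $d$ for which there is a chain
$$C=F_0\supset F_1\supset\dots\supset F_d=F$$
with each $F_i$ an exposed face of $F_{i-1}$. Thus the exposed faces are those of depth at most $1$. A proper face of a closed cone lies in an exposed face of smaller dimension than the cone, so the depth never exceeds $\dim C$.

Let $\cH$ be a complex Hilbert space. For $Z\subset\cH$ we write $\cC(Z)$ for the convex cone generated by the operators $zz^*$, $z\in Z$. The functional $\rho\mapsto\Tr(W\rho)$ on Hermitian operators will be identified with the Hermitian form $w(z)=\langle z,Wz\rangle$. The following facts will be used throughout.

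\begin{lemma}\label{l:basic}
{\rm(i)} If $w\geq0$ on $Z$, then $w$ exposes the face $\cC(\{z\in Z:\,w(z)=0\})$ of $\cC(Z)$. In particular, $\cC(Z\cap R)$ is an exposed face for every subspace $R\subset\cH$.

{\rm(ii)} If $z\neq0$ and $zz^*\in\cC(Z)$, then $z$ is a multiple of a vector from $Z$.

{\rm(iii)} If $F\subset G$ are faces of $C$, then the depth of $F$ in $G$ is at most its depth in $C$.
\end{lemma}
\begin{proof}
A sum of nonnegative numbers vanishes only if all its terms do. This gives (i), where for a subspace we take $W$ to be the projection onto $R^\perp$. If $zz^*=\sum_iz_iz_i^*$, then every $z_i$ is a multiple of $z$, which gives (ii). For (iii), intersect a chain with $G$.
\end{proof}

When $Z$ is the set of product vectors in $\bC^{d_1}\otimes\dots\otimes\bC^{d_\ell}$, the closed cone $\cC(Z)$ is denoted by $\fS(d_1,\dots,d_\ell)$ and its elements are called {\em separable}. For $\ell=2$ its dual is the cone $\fP$ of positive maps, a map $\phi$ being identified with the form $w(\xi\otimes\eta)=\langle\overline\xi,\phi(\eta\eta^*)\overline\xi\rangle$. The maps $X\mapsto AXA^*$ and $X\mapsto AX^\T A^*$ correspond to the forms
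\begin{equation}\label{e:ad}
|\xi^\T A\eta|^2\qquad\mbox{and}\qquad|\xi^\T A\overline\eta|^2.
\end{equation}
We write $\rho^\Gamma$ for the partial transpose, and call $\rho$ {\em PPT} if $\rho\geq0$ and $\rho^\Gamma\geq0$.

Marciniak \cite{Mar13} proved that the maps (\ref{e:ad}) generate exposed rays of $\fP$. He lists the product vectors at which such a map vanishes, and shows that these zeros leave no freedom to any other positive map. We apply this way of controlling a face through zeros to two problems about the dual cone $\fS$.

The first is the complexity of deciding separability. Gurvits \cite{Gur03} proved that the problem is NP-hard, and Gharibian \cite{Gha10} showed that it stays so with inverse polynomial tolerance. Both results use Turing reductions. For the exact problem (see the survey \cite{Ioa07}) the natural upper bound is the class $\ER$. It consists of the problems which reduce in polynomial time to the solvability over $\bR$ of systems of polynomial equations and inequalities with integer coefficients. One has $\mathrm{NP}\subset\ER\subset\mathrm{PSPACE}$ \cite{Can88}. As far as we know, it has remained open whether exact separability is in NP and whether it is $\ER$-hard.

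The second is whether all faces of $\fS$ are exposed. Hansen, Hauge, Myrheim and Sollid \cite[Section 8]{HHMS15} conjectured that they are, as is the case for the PPT cone. Fawzi \cite{Faw21} proved that $\fS(d_1,d_2)$ has no semidefinite representation when $d_1,d_2\geq2$ and $d_1d_2>6$, but this does not decide the conjecture. The closest result known to us is that of Zhang \cite{Zha18}, who found non-exposed faces of the cone of completely positive $n\times n$ matrices for $n\geq5$. That cone is a linear section of $\fS(n,n)$ \cite{TAQLS18}, so a non-exposed face of $\fS(n,n)$ for $n\geq5$ can be deduced from his work. This leaves out, among others, two qutrits, all qubit--qudit systems and all systems of qubits.

Our purpose is to settle both problems. Besides the method of \cite{Mar13} we use several older ideas. Confining decompositions by the forms (\ref{e:ad}) is the range criterion \cite{Hor97}. Cones of polynomials were used to study $\fS$ in \cite{Faw21}. Zeros of a polynomial which force further zeros go back to Hilbert (see \cite{Rez07}). Depth is the analogue for faces of the singularity degree of Sturm \cite{Stu00}, and our long chain is modelled on his example for semidefinite programs.

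\section{Main results}
We first state the results. Completeness refers to polynomial time many-one reductions, and the dimension $n$ is part of the input.

\begin{theorem}\label{t:er}
Deciding whether a density matrix on $\bC^n\otimes\bC^n$ with entries in $\mathbb{Q}(i)$ is separable is $\ER$-complete. The problem remains $\ER$-hard for PPT states proportional to real integer matrices with entries $O(n^8)$.
\end{theorem}

In particular, exact separability is in NP if and only if $\mathrm{NP}=\ER$.

\begin{theorem}\label{t:exp}
Let $\ell\geq2$ and $d_1,\dots,d_\ell\geq2$. All faces of $\fS(d_1,\dots,d_\ell)$ are exposed if and only if $d_1\cdots d_\ell\leq6$.
\end{theorem}

\begin{theorem}\label{t:depth}
For $n\geq24$ the largest depth of a face of $\fS(n,n)$ is greater than $\lfloor n/24\rfloor^4$ and at most $n^4$.
\end{theorem}

The proofs rest on four lemmas. The first one enters both Theorem \ref{t:er} and Theorem \ref{t:depth}.

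\begin{lemma}\label{l:diff}
Let $p(y_1,y_2,y_3,y_4,\zeta)$ be a polynomial of degree at most $4$ in five groups of variables, and put $|u|=u_1+\dots+u_4$. Then
$$\sum_{u\in\{0,1\}^4}(-1)^{|u|}\,p(u_1y_1,u_2y_2,u_3y_3,u_4y_4,\zeta)$$
is linear in each $y_i$ and does not depend on $\zeta$.
\end{lemma}
\begin{proof}
The sum annihilates a monomial which misses one of the groups $y_i$, and reproduces any other monomial. A monomial of the latter kind has degree $4$, so it contains exactly one variable from each $y_i$ and nothing else.
\end{proof}

Next we attach an operator to a system of equations. Let $f_1,\dots,f_m$ be polynomials of degree at most $2$ in $\zeta\in\bR^k$ with integer coefficients. Put $n=5+k+4m$ and write vectors of $\bR^n$ as
$$x=(x_0,u,\zeta,s),\qquad x_0\in\bR,\quad u\in\bR^4,\quad\zeta\in\bR^k,\quad s=(s_{il})\in\bR^{4\times m}.$$
Let $\hat f_l(x_0,\zeta)$ be the quadratic form with $\hat f_l(1,\zeta)=f_l(\zeta)$. Consider the quadratic forms
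\begin{equation}\label{e:quad}
u_i(u_i-x_0),\qquad u_is_{il},\qquad\hat f_l(x_0,\zeta)-x_0(s_{1l}+\dots+s_{4l}),
\end{equation}
where $1\leq i\leq4$ and $1\leq l\leq m$. Let $\one=(1,1,1,1)$ and $U=\{0,1\}^4\setminus\{\one\}$. For $u\in U$ let $i$ be the first index with $u_i=0$, and put $x_u(\zeta)=(1,u,\zeta,s)$, where $s_{il}=f_l(\zeta)$ and the other three rows of $s$ vanish. For every $\zeta$ this vector is a common zero of the forms (\ref{e:quad}).

For $x\in\bR^n$ let $P(x)=xx^\T\otimes xx^\T$. The entries of $P(x)$ are the monomials of degree $4$ in $x$. By Lemma \ref{l:diff} the integer matrix
\begin{equation}\label{e:theta}
\Theta=\sum_{u\in\{0,1\}^4}(-1)^{|u|}P(1,u,\zeta,0)
\end{equation}
does not depend on $\zeta$. With $\lambda$ the uniform probability measure on $[-1,1]^k$, define
\begin{equation}\label{e:sigma}
\sigma=\Theta+M\sum_{u\in U}\int P(x_u(\zeta))\,d\lambda(\zeta),\qquad M=3^8\binom{k+8}{8}.
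\end{equation}
This is a real symmetric matrix with rational entries, and $\sigma^\Gamma=\sigma$.

\begin{lemma}\label{l:sigma}
{\rm(i)} If $\sigma=\sum_jz_jz_j^*$ with nonzero product vectors $z_j$, then some $z_j$ is a multiple of $x\otimes x$, where $x=(1,\one,\zeta,0)$ and $\zeta\in\bR^k$ is a common zero of $f_1,\dots,f_m$.

{\rm(ii)} For every $\omega\in[-1,1]^k$ the operator
$$\sigma_\omega=\sigma+\sum_{u\in U}(-1)^{|u|}\bigl(P(x_u(\omega))-P(1,u,\omega,0)\bigr)$$
is separable. In particular, $\sigma$ is separable if $f_1,\dots,f_m$ have a common zero in $[-1,1]^k$.
\end{lemma}
\begin{proof}
(i) If $A$ is a real antisymmetric matrix, both functionals (\ref{e:ad}) vanish at every $P(x)$, hence at $\sigma$. They are nonnegative on product vectors, so they vanish at each $z_j=\xi_j\otimes\eta_j$. Since $A$ is arbitrary, the vectors $\xi_j$, $\eta_j$ and $\overline{\eta_j}$ are proportional. Therefore $z_jz_j^*=P(x^{(j)})$ for some $x^{(j)}\in\bR^n$.

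Now let $A$ be the symmetric matrix of a form $Q$ from (\ref{e:quad}). The first functional in (\ref{e:ad}) takes the value $Q(x)^2$ at $P(x)$, so it vanishes at each $P(x_u(\zeta))$. It also vanishes at $\Theta$, by (\ref{e:theta}), because $Q$ involves at most one of the variables $u_i$. Thus it vanishes at $\sigma$, and every $x^{(j)}$ is a common zero of (\ref{e:quad}).

Consider an entry at which $P(x)$ equals $u_1u_2u_3u_4$. This entry is $1$ for $\Theta$ and $0$ for each $P(x_u(\zeta))$, so it is $1$ for $\sigma$. Hence some $x^{(j)}$ has all four coordinates $u_i$ nonzero. For this vector (\ref{e:quad}) gives successively $x_0=u_1=\dots=u_4\neq0$, $s=0$ and $f_l(\zeta/x_0)=0$.

(ii) Let $L_\alpha$, $\alpha\in\mathbb{N}^k$, be the products of Legendre polynomials, normalized in $L^2(\lambda)$. On the cube they satisfy $L_\alpha^2\leq\prod_a(2\alpha_a+1)\leq3^{|\alpha|}$. Hence the function
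$$K(\zeta)=\sum_{|\alpha|\leq8}L_\alpha(\omega)L_\alpha(\zeta)$$
satisfies $|K|\leq M$ there, and $p(\omega)=\int pK\,d\lambda$ for every polynomial $p$ of degree at most $8$. The entries of $P(x_u(\zeta))$ are such polynomials. Using (\ref{e:theta}) with $\zeta=\omega$ we obtain
$$\sigma_\omega=P(1,\one,\omega,0)+\sum_{u\in U}\int\bigl(M+(-1)^{|u|}K(\zeta)\bigr)P(x_u(\zeta))\,d\lambda(\zeta).$$
All weights are nonnegative and $\fS(n,n)$ is a closed convex cone, so $\sigma_\omega$ is separable. If $\omega$ is a common zero of the $f_l$, then $x_u(\omega)=(1,u,\omega,0)$ and $\sigma_\omega=\sigma$.
\end{proof}

The remaining two lemmas concern one curve. Let $v(t)$, $t\in\bC$, be any of
\begin{equation}\label{e:curves}
(1,t)\otimes(1,t,t^2,t^3),\quad(1,t,t^2)\otimes(1,t,t^2),\quad(1,t)\otimes(1,t)\otimes(1,t^2).
\end{equation}
Let $v(\infty)$ be the coefficient of $t^4$ in $v(t)$, let $\hC=\bC\cup\{\infty\}$, and let $R$ be the five dimensional span of the curve. Hermitian forms on $R$ correspond, through $w(t)=w(v(t))$, to the elements of the space
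$$\cQ=\Bigl\{\sum_{a,b=0}^4c_{ab}\,\overline t^{\,a}t^b:\ c_{ba}=\overline{c_{ab}}\Bigr\},$$
with the convention $w(\infty)=c_{44}$.

\begin{lemma}\label{l:curve}
In each of the cases (\ref{e:curves}) the product vectors in $R$ are exactly the multiples of $v(t)$, $t\in\hC$.
\end{lemma}
\begin{proof}
A general vector of $R$ arises from $v(t)$ by replacing each power $t^a$ by a number $m_a$. If it is a product vector, then
$$\begin{pmatrix}m_0&m_1&m_2&m_3\\m_1&m_2&m_3&m_4\end{pmatrix}$$
has rank at most $1$. Indeed, in the first and third case this is the matrix of the vector with respect to the splitting off of the first factor. In the second case its $2\times2$ minors are linear combinations of those of $(m_{a+b})_{a,b=0}^2$. If the first row vanishes, the vector is a multiple of $v(\infty)$. Otherwise the second row is $t$ times the first, and $m_a=m_0t^a$.
\end{proof}

Let $\bT_r=\{t\in\bC:\,|t|=r\}$. For $r\in\{1,2\}$ put $E_r=\bT_3\cup\{t:\,t^3=r^3\}$ and define two elements of $\cQ$ by
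$$g_r(t)=(|t|^2-9)^2(|t|^2-r^2)^2,\qquad h_r(t)=(9-|t|^2)\,|t^3-r^3|^2-\kappa_rg_r(t).$$
The real constant $\kappa_r$ is chosen so that $h_r(r-3)=0$, which is possible since $g_r(r-3)>0$.

\begin{lemma}\label{l:forced}
{\rm(i)} The function $g_r$ is nonnegative on $\hC$ and its zero set is $\bT_3\cup\bT_r$. On $\bT_3\cup\bT_r$ the function $h_r$ is nonnegative and its zero set is $E_r$.

{\rm(ii)} If $w\in\cQ$ is nonnegative on $\bC$ and vanishes on $E_r$, then $w$ is a multiple of $g_r$. In particular $w(-r)=0$, although $-r\notin E_r$.
\end{lemma}
\begin{proof}
Part (i) can be read off the formulas. For (ii), regard $w$ as a polynomial in $t$ and $\overline t$. Suppose that a nonnegative polynomial vanishes on a circle $\bT_a$. It is then divisible by the irreducible polynomial $t\overline t-a^2$. The quotient is nonnegative outside the circle and nonpositive inside, so it also vanishes on $\bT_a$. The polynomial is therefore divisible by $(|t|^2-a^2)^2$.

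It follows that $w=(|t|^2-9)^2w_1$, where $w_1\geq0$ has degree at most $2$ in each of $t$ and $\overline t$. On $\bT_r$ the function $w_1$ is a trigonometric polynomial of degree at most $2$. It has three zeros there, each at least double, so it vanishes on all of $\bT_r$. Hence $w_1$ is divisible by $(|t|^2-r^2)^2$, and the quotient is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:er}]
By Carath\'eodory's theorem, $\rho$ is separable if and only if the equation $\rho=\sum_{j=1}^{n^4}\xi_j\xi_j^*\otimes\eta_j\eta_j^*$ has a solution. This is a real polynomial system of polynomial size, so the problem is in $\ER$.

For hardness we use the problem ETR-INV, which is $\ER$-complete by \cite{AAM22}. An instance is a system of equations of the forms $\zeta_a=1$, $\zeta_a+\zeta_b=\zeta_c$ and $\zeta_a\zeta_b=1$, and one asks whether it has a solution with all variables in $[\frac12,2]$. For every variable $\zeta_a$ add a new variable $\theta_a$ and the equation $\theta_a^2=(2\zeta_a-1)(2-\zeta_a)$. This equation has a real solution $\theta_a$ exactly when $\zeta_a\in[\frac12,2]$, and then $|\theta_a|\leq2$. Now write each variable as twice a new one. We get polynomials $f_1,\dots,f_m$ of degree at most $2$ in $k$ variables, each with a bounded number of bounded integer coefficients. They have a common real zero if and only if the instance is solvable, and all their common real zeros lie in $[-1,1]^k$.

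By Lemma \ref{l:sigma}, the matrix $\sigma$ from (\ref{e:sigma}) is separable if and only if the instance is solvable. Each entry of $P(x_u(\zeta))$ is a sum of boundedly many monomials of degree at most $8$ with bounded integer coefficients. The integral of $\zeta^\alpha$ is $\prod_a(\alpha_a+1)^{-1}$ if all $\alpha_a$ are even, and is $0$ otherwise. For $|\alpha|\leq8$ these denominators divide $D=3^4\cdot5^2\cdot7$. Thus $D\sigma$ is an integer matrix with entries $O(n^8)$, computable in polynomial time.

One can test in polynomial time whether $\sigma\geq0$. If so, the reduction outputs $\sigma/\Tr\,\sigma$, which is a PPT state because $\sigma^\Gamma=\sigma\neq0$. If not, the instance is unsolvable, and the reduction outputs a fixed entangled PPT state with real rational entries, such as the Tiles state of \cite{BDMSST99}.
\end{proof}

The same construction shows how far the exact problem is from its approximate versions.

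\begin{corollary}
{\rm(i)} Some separable state with rational entries is not a nonnegative combination of operators $zz^*$ in which each $z$ is a product vector with coordinates in $\mathbb{Q}(i)$.

{\rm(ii)} For all large $k$ and $n=5k+9$ there is an entangled PPT state on $\bC^n\otimes\bC^n$, proportional to an integer matrix with entries $O(n^8)$, whose operator norm distance from $\fS(n,n)$ is at most $2^{-2^{k-2}}$.
\end{corollary}
\begin{proof}
For (i) apply Lemma \ref{l:sigma} to the single polynomial $2\zeta^2-1$.

For (ii) take the polynomials $2\zeta_1-1$, $\zeta_{a+1}-\zeta_a^2$ ($1\leq a<k$) and $\zeta_k$. They have no common zero, so $\sigma$ is not separable. At $\omega_a=2^{-2^{a-1}}$ all of them vanish except the last, which equals $\omega_k$. Hence the entries of $\sigma-\sigma_\omega$ have modulus at most $15\omega_k$, and $\Vert\sigma-\sigma_\omega\Vert\leq15n^2\omega_k$. In particular, no eigenvalue of $\sigma$ is below $-15n^2\omega_k$.

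The product of the nonzero eigenvalues of $D\sigma$ is a nonzero integer. So each of them has modulus at least $\Vert D\sigma\Vert^{-n^2}=2^{-O(k^2\log k)}$. For large $k$ this forces $\sigma\geq0$. Since $\Tr\,\sigma\geq1$, the state $\sigma/\Tr\,\sigma$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
Suppose that $d_1\cdots d_\ell\leq6$. Then $\ell=2$, and $\fS$ is the PPT cone \cite{Sto63,Wor76,HHH96}. Let $\rho$ be a relative interior point of a face $F$, and let $\Pi_1$ and $\Pi_2$ be the projections onto the kernels of $\rho$ and $\rho^\Gamma$. The functional $\tau\mapsto\Tr(\Pi_1\tau)+\Tr(\Pi_2\tau^\Gamma)$ is nonnegative on $\fS$ and vanishes at $\rho$, hence on $F$. If it vanishes at $\tau\in\fS$, then the ranges of $\tau$ and $\tau^\Gamma$ lie in those of $\rho$ and $\rho^\Gamma$. Then $\rho-\varepsilon\tau$ is PPT for small $\varepsilon>0$, and so $\tau\in F$. Thus $F$ is exposed.

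Suppose that $d_1\cdots d_\ell>6$. Reorder the factors and restrict each to a suitable subspace, possibly of dimension one. By Lemma \ref{l:basic}(i) this yields a face of $\fS$ isomorphic to $\fS(2,4)$, $\fS(3,3)$ or $\fS(2,2,2)$. By Lemma \ref{l:curve}, $G=\cC(v(\hC))$ is a face of that cone. By Lemma \ref{l:forced}(i), $F=\cC(v(E_1))$ is a face of $G$.

By Lemma \ref{l:forced}(ii), every functional which is nonnegative on $G$ and vanishes on $F$ also vanishes at $v(-1)v(-1)^*$. This operator is not in $F$, by Lemma \ref{l:basic}(ii). Hence $F$ is not exposed in $G$, and therefore not in $\fS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:depth}]
The upper bound holds because $\dim\fS(n,n)=n^4$. For the lower bound put $q=\lfloor n/24\rfloor$ and $N=q^4$. We place $N$ copies of the curve $v$ in $\fS(n,n)$ and link them so that they can only be removed one after another.

{\em Step 1: the ambient face.} Let $e_1,\dots,e_q,e'_1,\dots,e'_{q-1}$ be the standard basis of $\bR^{2q-1}$, with coordinate functions $a_1,\dots,a_q,b_1,\dots,b_{q-1}$. Let $Y$ consist of the vectors
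$$0,\qquad e_s\quad(1\leq s\leq q),\qquad e_s+e'_s,\ \ e_{s+1}+e'_s\quad(1\leq s<q).$$
It is the set of complex solutions of
\begin{gather*}
a_s^2=a_s,\qquad b_s^2=b_s,\qquad b_s(1-a_s-a_{s+1})=0,\\
a_sa_{s'}=b_sb_{s'}=0\quad(s\neq s').
\end{gather*}
Put $\Lambda=\{(1,y_1,y_2,y_3,y_4):\,y_i\in Y\}\subset\bR^{8q-3}$, and let $R_1$ be the complex span of the vectors $\gamma\otimes\gamma$, $\gamma\in\Lambda$. A nonzero product vector in $R_1$ is symmetric, so it is a multiple of some $x\otimes x$, and $x$ satisfies the homogenized equations above in each of the four groups. They force the first coordinate of $x$ to be nonzero. Hence $x$ is a multiple of an element of $\Lambda$.

Take the second curve in (\ref{e:curves}) and regard $R_1\otimes R$ as a subspace of $(\bC^{8q-3}\otimes\bC^3)\otimes(\bC^{8q-3}\otimes\bC^3)\subset\bC^n\otimes\bC^n$. Let $\xi\otimes\eta\neq0$ belong to it. Let $V,V'\subset\bC^3$ be the spaces of all contractions of $\xi$ and of $\eta$ with functionals on $\bC^{8q-3}$. Then $V\otimes V'\subset R$. Any three distinct vectors $v(t)$ are independent, so by Lemma \ref{l:curve} the space $R$ contains no plane of product vectors. Thus $V$ and $V'$ are one dimensional, and both $\xi$ and $\eta$ factorize. The product vectors in $R_1\otimes R$ are therefore the multiples of
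$$z(\gamma,t)=(\gamma\otimes\gamma)\otimes v(t),\qquad(\gamma,t)\in\Lambda\times\hC.$$
These vectors are pairwise non-proportional, and we label them by the pairs $(\gamma,t)$. They generate a face $G$ of $\fS(n,n)$. The Hermitian forms, evaluated at $z(\gamma,t)$, give exactly the finite sums of functions $p(y_1,\dots,y_4)w(t)$, where $p$ is a real polynomial of degree at most $4$ and $w\in\cQ$.

{\em Step 2: the zero set.} Let $\Lambda_0$ be the set of points of $\Lambda$ with some $y_i=0$. Identify a vertex $(s_1,\dots,s_4)$ of the grid $\{1,\dots,q\}^4$ with $(1,e_{s_1},\dots,e_{s_4})\in\Lambda$. Suppose that an edge of the grid changes the $i$-th coordinate between $s$ and $s+1$. Adding $e'_s$ to $y_i$ at its two ends gives two points of $\Lambda$, which we call the {\em markers} of the edge.

List all vertices as a path $\gamma_1,\dots,\gamma_N$ in the grid, by sweeping back and forth. For $j<N$ let $\gamma_j^+$ and $\gamma_j^-$ be the markers of the $j$-th edge of the path, obtained from $\gamma_j$ and $\gamma_{j+1}$ respectively. Put $r_j=1$ for odd $j$, $r_j=2$ for even $j$, and $t_j=-r_j$. Then
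\begin{equation}\label{e:values}
g_{r_j}(t_j)=0,\qquad g_{r_{j+1}}(t_j)>0,\qquad h_{r_j}(t_j)>0,\qquad h_{r_{j+1}}(t_j)=0.
\end{equation}
Define
$$B=(\Lambda_0\times\hC)\ \cup\ \bigcup_{j=1}^N\bigl(\{\gamma_j\}\times E_{r_j}\bigr)\ \cup\ \bigcup_{j=1}^{N-1}\{(\gamma_j^+,t_j),(\gamma_j^-,t_j)\}$$
and $F=\cC(B)$.

{\em Step 3: $F$ is a face of $G$.} Put $Z_0=B\cup(\{\gamma_1,\dots,\gamma_N\}\times\hC)$, $Z_{N+1}=B$ and
$$Z_j=B\cup\bigl(\{\gamma_j\}\times\bT_{r_j}\bigr)\cup\bigl(\{\gamma_{j+1},\dots,\gamma_N\}\times\hC\bigr),\qquad1\leq j\leq N.$$
We use three kinds of quartic polynomials, all nonnegative on $\Lambda$ and zero on $\Lambda_0$. If $\gamma_j$ is the vertex $(s_1,\dots,s_4)$, let $\delta_j=\prod_ia_{s_i}(y_i)$. If an edge $\epsilon$ changes the $i$-th coordinate between $s$ and $s+1$ and has remaining coordinates $s_l$, let $\mu_\epsilon=b_s(y_i)\prod_{l\neq i}a_{s_l}(y_l)$. This polynomial equals $1$ at the two markers of $\epsilon$, and $0$ at all other markers and all vertices. We write $\mu_j$ when $\epsilon$ is the $j$-th edge of the path. Finally, with $a=\sum_sa_s$ and $b=\sum_sb_s$, let
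$$\nu=\sum_{i<i'}b(y_i)b(y_{i'})\prod_{l\neq i,i'}a(y_l).$$
The zeros of $\nu$ in $\Lambda\setminus\Lambda_0$ are exactly the vertices and the markers. It follows that
$$w_0=\Bigl(\nu+\sum_{\epsilon\ \text{not in the path}}\mu_\epsilon\Bigr)(1+|t|^2)^4+\sum_{j=1}^{N-1}\mu_j\,|t-t_j|^8$$
is nonnegative on $\Lambda\times\hC$, with zero set $Z_0$.

Next put $w_1=\delta_1g_{r_1}$, $w_{N+1}=\delta_Nh_{r_N}$ and, for $2\leq j\leq N$,
$$w_j=(\delta_{j-1}-\mu_{j-1})\,h_{r_{j-1}}+c_j\,\delta_j\,g_{r_j},\qquad c_j=\frac{h_{r_{j-1}}(t_{j-1})}{g_{r_j}(t_{j-1})}>0.$$
Among the markers of the path, $\delta_j$ equals $1$ at $\gamma_j^+$ and $\gamma_{j-1}^-$ and is $0$ elsewhere. So $w_j$ vanishes trivially at all points $(\gamma_l^\pm,t_l)$ but at most three. At these, whenever they exist, (\ref{e:values}) gives
\begin{align*}
w_j(\gamma_j^+,t_j)&=c_jg_{r_j}(t_j)=0\qquad(\mbox{with } c_1=1),\\
w_j(\gamma_{j-1}^-,t_{j-1})&=-h_{r_{j-1}}(t_{j-1})+c_jg_{r_j}(t_{j-1})=0,\\
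w_j(\gamma_{j-2}^-,t_{j-2})&=h_{r_{j-1}}(t_{j-2})=0.
\end{align*}
Over the vertices, $w_j$ equals $h_{r_{j-1}}$ at $\gamma_{j-1}$, equals $c_jg_{r_j}$ at $\gamma_j$, and vanishes at the others. By Lemma \ref{l:forced}(i), for $1\leq j\leq N+1$ the form $w_j$ is nonnegative on $Z_{j-1}$ and its zero set there is $Z_j$. Repeated use of Lemma \ref{l:basic}(i) shows that $F$ is a face of $G$.

{\em Step 4: every chain is long.} Let $w$ be any form vanishing on $B$. Since $w$ vanishes on $\Lambda_0\times\hC$, only the term $u=\one$ survives when the sum of Lemma \ref{l:diff} is applied to $w(\cdot,t)$ at a point of $\Lambda$. So $w(\cdot,t)$ agrees on $\Lambda$ with a function linear in each $y_i$. Consequently
\begin{equation}\label{e:link}
w(\gamma_j,t_j)-w(\gamma_{j+1},t_j)=w(\gamma_j^+,t_j)-w(\gamma_j^-,t_j)=0,\qquad1\leq j<N.
\end{equation}

Let $G=F_0\supset\dots\supset F_d=F$ be a chain of successively exposed faces. We claim that for $i\leq\min(d,N)$ the face $F_i$ contains the generators labelled by $\{\gamma_j\}\times\hC$ for all $j>i$ and, if $i\geq1$, the generator labelled by $(\gamma_i,t_i)$.

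This is clear for $i=0$. Assume it for some $i<\min(d,N)$, and let $w$ expose $F_{i+1}$ in $F_i$. For $j>i$ the function $w(\gamma_j,\cdot)$ is nonnegative and vanishes on $E_{r_j}$. By Lemma \ref{l:forced}(ii) it is a multiple of $g_{r_j}$, so $w(\gamma_j,t_j)=0$. For $i<j<N$ equation (\ref{e:link}) now gives $w(\gamma_{j+1},t_j)=0$. Since $g_{r_{j+1}}(t_j)>0$, the function $w(\gamma_{j+1},\cdot)$ vanishes identically. This proves the claim for $i+1$.

No point $(\gamma_i,t_i)$ belongs to $B$. By Lemma \ref{l:basic}(ii), $F_i\neq F$ for all $i\leq\min(d,N)$, and so $d>N$. By Lemma \ref{l:basic}(iii), the depth of $F$ in $\fS(n,n)$ also exceeds $N$.
\end{proof}

\end{document}
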